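\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\aaa}{{\mathcal A}}
\newcommand{\bb}{{\mathcal B}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\ff}{\mathcal F}
\newcommand{\uu}{\mathcal U}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{Diversity of uniform and biased intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\it diversity} of a family is the smallest number of its sets that avoid an element of the ground set. We show that an intersecting family $\ff\subset\binom{[n]}k$ has diversity at most $\binom{n-3}{k-2}$ whenever $n\ge 6k$, and already for $n\ge 3.98k$ if $k$ is large. Equality is possible only for subfamilies of the ``two out of three'' family. The bound was previously known for $n>10k$, and for $n\ge \max\{4k,6000\}$. Both results come from a sharp inequality for the $p$-biased measure, valid for $p\le 0.2513$. In the last section, we discuss the remaining gap to the constant $2+\sqrt3$ given by Huang's construction.
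\end{abstract}

\section{Introduction}
Put $[n]:=\{1,\ldots,n\}$, and let $\binom{[n]}k$ stand for the collection of its $k$-subsets. A family $\ff\subset 2^{[n]}$ is {\it intersecting} if it has no two disjoint sets, and {\it increasing} if it is closed under taking supersets. Two families are {\it cross-intersecting} if each set of the first meets each set of the second. We write $\ff(i):=\{F\setminus\{i\}: i\in F\in\ff\}$ and $\ff(\bar i):=\{F\in \ff:i\notin F\}$, and regard both as families on $[n]\setminus\{i\}$. The families $\ff(j\bar i)$ and $\ff(\bar i\bar j)$ on $[n]\setminus\{i,j\}$ are obtained by combining these operations. The {\it diversity} of $\ff$ is $\gamma(\ff):=\min_i|\ff(\bar i)|$.

The largest intersecting families in the Erd\H os--Ko--Rado theorem \cite{EKR} have diversity $0$. Katona asked how large the diversity of an intersecting family in $\binom{[n]}k$ can be. The natural candidate is
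$$\aaa_2:=\Big\{F\in\binom{[n]}k:|F\cap[3]|\ge2\Big\},\qquad \gamma(\aaa_2)=\binom{n-3}{k-2}.$$
Lemons and Palmer \cite{LP} showed that it is optimal for $n>6k^3$. Frankl \cite{F17} did so for $n\ge 6k^2$ and conjectured that $n>3k$ is enough. Kupavskii \cite{Kup} proved the optimality of $\aaa_2$ for $n>Ck$ with an unspecified constant $C$, and Huang \cite{HH} showed that $C$ cannot be smaller than $2+\sqrt3=3.732\ldots$ The value $C=72$ was obtained by Frankl \cite{F20}, and $C=36$ by Frankl and Wang \cite{FW}. The last two authors later reached $C=10$ and conjectured that $C=4$ works (see the account in \cite[Section~1]{Z}). The strongest result so far is the following recent theorem of Zhang.

\begin{thm}[\cite{Z}]\label{thmz}
If $k\ge 2$, $n\ge4k$ and $n\ge 6000$, then every intersecting family $\ff\subset\binom{[n]}k$ satisfies $\gamma(\ff)\le\binom{n-3}{k-2}$.
\end{thm}

We improve both the constant that is valid for all $k$ and the constant that is valid for large $k$.

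\begin{thm}\label{thm1}
There is an absolute constant $k_0$ with the following property. Assume that either
$$\text{\rm (i) } k\ge2\text{ and } n\ge 6k,\qquad\text{or}\qquad \text{\rm (ii) } k\ge k_0\text{ and } n\ge3.98k.$$
Then every intersecting family $\ff\subset\binom{[n]}k$ satisfies $\gamma(\ff)\le\binom{n-3}{k-2}$. If equality holds, then $\ff$ is contained in an isomorphic copy of $\aaa_2$.
\end{thm}

For $\ff\subset 2^{[n]}$ put $\mu_t(\ff):=\sum_{F\in\ff}t^{|F|}(1-t)^{n-|F|}$ and $\gamma_t(\ff):=\min_i\mu_t(\ff(\bar i))$, where the last measure is taken on $[n]\setminus\{i\}$. Both parts of Theorem~\ref{thm1} follow from the next result. It is tight for the family of all sets that meet $[3]$ at least twice.

\begin{thm}\label{thm2}
If $0<t\le0.2513$, then every intersecting family $\ff\subset2^{[n]}$ satisfies $\gamma_t(\ff)\le t^2$.
\end{thm}

We use the strategy of Zhang \cite{Z}: large diversity forces the family to grow too fast on the way to the middle layer. Lemma~\ref{lemgrow} below is the biased form of \cite[Lemma~2.2]{Z}, and Lemma~\ref{lempair} is \cite[Claim~2.1]{Z}, which builds on work of Frankl and Wang. We include their proofs. There are two new ingredients. The first is Lemma~\ref{lemtwo}, a sharper form of the comparison of two layers in \cite[Claim~2.2]{Z}. It applies to all pairs of biases, and it is what takes the constant below $4$. The second is a passage from uniform to biased families that works for every $k$. The measure lost in the layers below $k$ is recovered using a lower bound on $|\ff(\bar i\bar j)|$.

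\section{Proof of Theorem~\ref{thm1}}

We always write $s:=1-t$. The {\it influence} of $i$ on an increasing family $\ff$ is $I_i(t):=\mu_t(\ff(i))-\mu_t(\ff(\bar i))\ge 0$. If $\nu(t):=\mu_t(\ff)$, then
\begin{equation}\label{eqinf}
\nu=\mu_t(\ff(\bar i))+tI_i=\mu_t(\ff(i))-sI_i,\qquad \nu'=\sum_iI_i,
\end{equation}
where the last equality is the Margulis--Russo formula (see \cite{OD}). We need the Kruskal--Katona theorem in two standard forms. Recall that $F$ precedes $G$ in the lexicographic order if the least element of $F\triangle G$ lies in $F$.

\begin{thm}[\cite{Kr,Ka}]\label{thmkk}
Replacing a family of $k$-sets by the initial lexicographic segment of the same size does not increase the number of $l$-sets that contain one of its members, for any $l\ge k$. If $\aaa\subset\binom{[m]}a$ and $\bb\subset\binom{[m]}b$ are cross-intersecting and $m\ge a+b$, then so are the initial segments of the same sizes.
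\end{thm}

The first lemma says that an intersecting family with small influences grows quickly.

\begin{lem}\label{lemgrow}
Let $\ff$ be increasing and intersecting, $0<t\le\frac12$ and $\nu=\mu_t(\ff)$. Then
\begin{equation}\label{eqgrow}
(3-t)\nu+\frac{1-3t}{t^2}\,\nu^2\le s\Big(t\nu'+\sum_iI_i^2\Big).
\end{equation}
If all influences are at most $H$ and $\nu'\le S$, then $\sum_i I_i^2\le mH^2+(S-mH)^2$ for every integer $m\ge 0$.
\end{lem}

To state the second lemma, put
$$A:=\binom{n-6}{k-2},\quad B:=\binom{n-6}{k-3},\quad C:=\binom{n-6}{k-4},\quad D:=\binom{n-3}{k-2}.$$

\begin{lem}\label{lempair}
Let $n>2k\ge6$, and let $\ff\subset\binom{[n]}k$ be an intersecting family that is not contained in a copy of $\aaa_2$. Assume that $E:=\gamma(\ff)-D$ satisfies $E\ge0$ and $E>B+2C-A$. Then for all $i\ne j$
$$\min\big\{|\ff(j\bar i)|,|\ff(i\bar j)|\big\}\le D-A+C,\qquad\text{and hence}\qquad |\ff(\bar i\bar j)|\ge A-C+E.$$
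\end{lem}

We first derive Theorem~\ref{thm1} from these lemmas and Theorem~\ref{thm2}. An intersecting graph is a star or a triangle, so we may assume that $k\ge3$. Subfamilies of $\aaa_2$ have diversity at most $D$. Thus, arguing indirectly, we suppose that $\gamma(\ff)\ge D$ and that $\ff$ is not contained in a copy of $\aaa_2$. We have
$$A-C=\frac{n-2k}{n-4}\binom{n-4}{k-2},\qquad B+C=\frac{k-2}{n-4}\binom{n-4}{k-2}.$$
Since $n\ge 3k$, this gives $A>B+2C$. So Lemma~\ref{lempair} applies, and $|\ff(\bar i\bar j)|\ge A-C$ for all $i\ne j$. Put $h:=6$ in case (i) and $h:=1$ in case (ii). We claim that
\begin{equation}\label{eqh}
A-C\ge\binom{n-4}{k-2}-\binom{n-4-h}{k-2}.
\end{equation}
Indeed, \eqref{eqh} is equivalent to $\prod_{i=0}^{h-1}\big(1-\frac{k-2}{n-4-i}\big)\ge\frac{2(k-2)}{n-4}$. For $h=1$ this means $n\ge3k-2$. For $h=6$ and $n\ge6k$ the product is at least $(5/6)^6>1/3$, and the right hand side is less than $1/3$.

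Let $\uu\subset2^{[n]}$ consist of all supersets of the sets of $\ff$. The first $D$ lexicographic $k$-sets on $n-1$ elements are those containing the first two elements. The right hand side of \eqref{eqh} counts the initial segment on $n-2$ elements formed by the sets that contain the first two elements and meet the next $h$. We apply Theorem~\ref{thmkk} in every layer $l\ge k$ and get
\begin{equation}\label{eqtransfer}
\gamma_t(\uu)\ge t^2\big(1-\pi(t)\big),\qquad \mu_t(\uu(\bar i\bar j))\ge t^2(1-s^h)\big(1-\pi(t)\big),
\end{equation}
where $\pi(t):=\Pr[\mathrm{Bin}(n-4,t)\le k-3]$. In the second bound we also used Harris' inequality, by which two increasing events are positively correlated.

The first bound in \eqref{eqtransfer} is just short of contradicting Theorem~\ref{thm2}, and the second one makes up the difference. Put $z(t):=\gamma_t(\uu)/t^2$. Suppose that for some $\kappa>0$ we have $\mu_t(\uu(\bar i\bar j))\ge\kappa t^2$ for all $i\ne j$ and all $t\in[t_0,0.2513]$. By Theorem~\ref{thm2}, $z\le1$ on this interval. Take $i$ that attains the minimum in $\gamma_t(\uu)$, and put $g:=\mu_t(\uu(\bar i))$. By \eqref{eqinf}, all influences on $\uu(\bar i)$ are at most $t(z-\kappa)$, so their squares sum to at most $t(z-\kappa)g'$. Then \eqref{eqgrow} gives
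$$\frac{tg'}{g}\ge\frac{3-t+(1-3t)z}{s(1+z-\kappa)}\ge\frac4{2-\kappa},$$
because the middle expression decreases in $z$. The function $\gamma_t(\uu)$ is the minimum of finitely many polynomials, so we may integrate this inequality. We obtain
\begin{equation}\label{eqbridge}
1\ge z(0.2513)\ge\big(1-\pi(t_0)\big)\Big(\frac{0.2513}{t_0}\Big)^{2\kappa/(2-\kappa)}.
\end{equation}

In case (ii) take $t_0:=0.25128>1/3.98$. Then $\pi(t_0)\to0$ as $k\to\infty$, uniformly in $n\ge 3.98k$. For large $k$ we may take $\kappa=1/5$ by \eqref{eqtransfer}, and \eqref{eqbridge} fails.

In case (i) take $t_0:=0.22$. We show below that $\pi(t_0)<0.12$. Since $\pi$ is decreasing and $0.88(1-0.78^6)>2/3$, we may take $\kappa=2/3$. Then \eqref{eqbridge} gives $1\ge0.88\cdot0.2513/0.22>1$, a contradiction.

It is enough to bound $\pi(0.22)$ for $n=6k$. Let $X\sim\mathrm{Bin}(6k-4,0.22)$ and $a_k:=\Pr[X=k-3]$. For $m\le k-3$ we have $\Pr[X=m-1]\le r_k\Pr[X=m]$, where $r_k:=\frac{39(k-3)}{55k}$. Hence $\pi(0.22)\le a_k/(1-r_k)$. Rounded up, the values $a_3,\ldots,a_8$ are $0.031$, $0.040$, $0.041$, $0.040$, $0.038$, $0.035$. For $k\ge8$,
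$$\frac{a_{k+1}}{a_k}=0.22\cdot0.78^5\,\frac{(6k+2)(6k+1)\cdots(6k-3)}{(k-2)(5k+4)(5k+3)\cdots(5k)}\le0.22\cdot0.78^5\cdot\frac{6^6}{5^5}\cdot\frac{1-\frac1{2k}}{1-\frac4{k^2}}<0.95.$$
Therefore $\pi(0.22)\le0.041/0.36<0.12$ for $k\le30$, and $\pi(0.22)\le0.041\cdot0.95^{22}/0.29<0.12$ for $k>30$. This proves Theorem~\ref{thm1}, modulo the two lemmas and Theorem~\ref{thm2}.\\

For the proof of Lemma~\ref{lemgrow} we recall some standard facts on the biased Fourier expansion (see \cite{OD}). Let $f$ be the indicator function of $\ff$, and let $\hat f_t(T)$ be its coefficients in the $\mu_t$-orthonormal basis $\prod_{i\in T}(x_i-t)/\sqrt{ts}$. Put $W_j(t):=\sum_{|T|=j}\hat f_t(T)^2$ and $R:=t/s$. For increasing $\ff$ we have
$$W_0=\nu^2,\qquad \hat f_t(\{i\})=\sqrt{ts}\,I_i,\qquad \sum_jW_j=\nu,\qquad \sum_jjW_j=ts\,\nu'.$$
Let $X\sim\mu_p$ and $Y\sim\mu_t$ be coupled independently in different coordinates, with correlation $\theta$ in each coordinate. Then
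\begin{equation}\label{eqcouple}
\mathrm E[f(X)f(Y)]=\sum_j\theta^jc_j,\qquad\text{where}\quad c_j:=\sum_{|T|=j}\hat f_p(T)\hat f_t(T).
\end{equation}
For $p=t\le\frac12$, the coupling with $X\cap Y=\emptyset$ has $\theta=-R$. So an intersecting family satisfies $\sum_j(-R)^jW_j=0$, as in Friedgut's proof \cite{Fr} of the biased Erd\H os--Ko--Rado theorem.

\begin{proof}[Proof of Lemma~\ref{lemgrow}]
Put $\lambda_j:=s(-R)^{j-2}+j-3+t$. The identities above give $\sum_j\lambda_jW_j=ts\nu'-(3-t)\nu$. We have $\lambda_0=(1-3t)/t^2$, $\lambda_1=-1/t$, $\lambda_2=\lambda_3=0$ and $\lambda_j\ge0$ for $j\ge4$. Dropping the terms with $j\ge4$ gives \eqref{eqgrow}.

For the second statement we may assume that $H>0$. By convexity, $\sum I_i^2\le mH^2+(S-mH)^2$ holds for $m=\lfloor S/H\rfloor$. This value of $m$ minimizes the right hand side over the integers.
\end{proof}

The proof of Lemma~\ref{lempair} relies on the following case of a theorem of Frankl and Kupavskii.

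\begin{thm}[{\cite[Theorem~3]{FK}}]\label{thmfk}
Let $m\ge2a\ge6$, and let $\aaa,\bb\subset\binom{[m]}a$ be cross-intersecting families, both of size greater than $\binom{m-1}{a-1}-\binom{m-4}{a-1}+\binom{m-4}{a-3}$. Then there is an element $x$ such that $|\aaa(\bar x)|,|\bb(\bar x)|\le\binom{m-4}{a-3}$.
\end{thm}

The same is true for $a=2$. Indeed, take two cross-intersecting graphs with at least four edges each. If one had two disjoint edges, then the other would be a $4$-cycle, and only two pairs meet all edges of a $4$-cycle. So both graphs are stars, and their centers coincide.

\begin{proof}[Proof of Lemma~\ref{lempair}]
The second inequality follows from the first, since $|\ff(\bar i)|=|\ff(j\bar i)|+|\ff(\bar i\bar j)|$. Suppose that both $\ff(1\bar2)$ and $\ff(2\bar1)$ have more than $D-A+C$ sets. Apply Theorem~\ref{thmfk} with $m=n-2$ and $a=k-1$, and assume that $x=3$. For $i\in[3]$, let $D-e_i$, $b_i$ and $b_0$ be the numbers of sets of $\ff$ whose intersection with $[3]$ is $[3]\setminus\{i\}$, $\{i\}$ and $\emptyset$, respectively. Then $b_1,b_2\le C$. As $|\ff(1\bar 2)|=D-e_2+b_1$, we get $e_2<A$, and similarly $e_1<A$.

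We claim that
\begin{equation}\label{eqcross}
e_i\le A\quad\text{implies}\quad b_i\le Ce_i/A\ \text{ and }\ b_0\le Be_i/A.
\end{equation}
On $[4,n]$ we have a family of $D-e_i$ sets of size $k-2$. It is cross-intersecting with a family $\mathcal Q$ of $l$-sets, where $(l,|\mathcal Q|)$ is $(k-1,b_i)$ or $(k,b_0)$. By Theorem~\ref{thmkk}, we may assume that both are initial segments. The first one then contains all $(k-2)$-sets that meet $[4,6]$, and so every set of $\mathcal Q$ contains $[4,6]$. If $l<3$, then $\mathcal Q$ is empty. Otherwise, the disjointness graph between $\binom{[7,n]}{k-2}$ and $\binom{[7,n]}{l-3}$ is biregular and nonempty, and our families give an independent set in it. Thus $(A-e_i)/A+|\mathcal Q|/\binom{n-6}{l-3}\le1$, which is \eqref{eqcross}.

Counting the sets that avoid $i$, we get
\begin{equation}\label{eqcount}
e_i+E\le b_0+(b_1+b_2+b_3-b_i),\qquad i\in[3].
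\end{equation}
In particular, $e_3\le B+2C-E<A$, so \eqref{eqcross} applies to all $i\in[3]$. Put $e:=e_1+e_2+e_3<3A$. Summing \eqref{eqcount} over $i$ gives $3E\le(B+2C-A)e/A$. For $e>0$ this contradicts one of the two assumptions on $E$. So $e=0$, all $b_i$ vanish by \eqref{eqcross}, and $\ff\subset\aaa_2$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

The main ingredient compares a family at two different biases. Unlike Lemma~\ref{lemgrow}, it requires a bound on the influences only at the smaller bias. For $\nu(t)=\mu_t(\ff)$ put
$$w(t):=\frac{s\nu}{t^2+(s-t)\nu}.$$
If $\ff$ is intersecting, then $w(1/2)=2\nu(1/2)\le1$. We write $\dot w:=ts\,w'=R\,\frac{dw}{dR}$.

\begin{lem}\label{lemtwo}
Let $\ff$ be a nonempty increasing intersecting family, and let $0<p<t\le\frac12$. Assume that $pI_i(p)\le\eta\,\nu(p)$ for all $i$. Put $q:=1-p$ and $\rho:=\sqrt{ps/(qt)}$. Then at the point $t$ we have
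\begin{equation}\label{eqtwo}
\eta\Big((1+R)\dot w+w(2+R-2w)\Big)\ge\big(1-(1-R)w\big)\,\frac{1-\rho\sqrt{w/w(p)}}{1-\rho}.
\end{equation}
\end{lem}

We prove this lemma at the end of the section. Let us now start the proof of the theorem. Define $p$ by
$$\sqrt{p/q}=0.5794,\qquad\text{so that}\quad p=0.251331\ldots$$
Suppose that $\ff$ is a counterexample. We may assume that it is increasing. For an increasing family $\G$, the function $\log_t\mu_t(\G)$ is non-increasing (see \cite[Lemma~2.6]{EKL}). Therefore $\gamma_t:=\gamma_t(\ff)>t^2$ for all $t\in[p,\frac12]$.

We first bound $\gamma_t$ from below. Then we show that $\nu(1/2)>1/2$, separately for large and for small $\nu(p)$. Put $x:=4t-1$ and
\begin{align*}
z(x)&:=0.9963+0.694x-0.236x^2-0.005x^3,\\
y(x)&:=1.5161+1.125x-0.731x^2+0.09x^3,\\
\epsilon(x)&:=0.503+0.262x-0.214x^2.
\end{align*}
At $t=p$ we have $z<1$ and $y<1.5221$. At $t=\frac12$ we have $y=2.0001$.

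For polynomials $v,e$ in $x$ and an integer $m$, put $L:=2v+(1+x)\frac{dv}{dx}$ and
$$P_m[v,e]:=(11-x)v+(1-3x)v^2-(3-x)\big(L+me^2+(L-me)^2\big).$$
The derivative of $t^2v$ in $t$ equals $tL$. Thus Lemma~\ref{lemgrow}, multiplied by $4/t^2$, gives the following.
\begin{itemize}
\item[$(*)$] Let $\G$ be increasing and intersecting. Assume that at some $t\le\frac12$ we have $\mu_t(\G)=t^2v$, that all influences on $\G$ are at most $te$, and that $P_m[v,e]>0$. Then at this point $\mu_t(\G)$ has a larger derivative than $t^2v$.
\end{itemize}

\begin{lem}\label{lempoly}
The polynomials $P_5[z,\epsilon]$, $P_7[y,y-z]$ and $P:=(3-x)\epsilon-(1+x)\big(\frac{5-x}2-z\big)$ are positive on $[0,1]$.
\end{lem}
\begin{proof}
We use partial sums of coefficients, as in \cite[Appendix~A]{Z}. If $S_i:=c_0+\ldots+c_i$, then
\begin{equation}\label{eqabel}
\sum_{i=0}^dc_iu^i=(1-u)\sum_{i<d}S_iu^i+S_du^d.
\end{equation}
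Expanding, we get the following partial sums, rounded down.
$$\begin{array}{l|c|rrrrrrrr}
&u&S_0&S_1&S_2&S_3&S_4&S_5&S_6&S_7\\\hline
P_5[z,\epsilon]&x&.008&-.061&.235&.064&-.077&.022&.008&.009\\
P_7[y,y-z]&1-x&.020&-.156&.380&.605&.737&.445&.108&.023\\
P&x&.0053&-.0214&.0326&.0056&.0006
\end{array}$$
In each row the last entry is positive. On $[0,1]$, the sum $\sum_{i<d}S_iu^i$ is at least
$$0.008-0.061u+0.158u^2,\qquad 0.02-0.156u+0.38u^2,\qquad 0.0053-0.0214u+0.0326u^2,$$
respectively. These three quadratics have no real roots.
\end{proof}

\textbf{Growth of the diversity. } We claim that $\gamma_t\ge t^2z$ on $[p,\frac12]$. At $t=p$ the inequality is strict. If the claim fails, take the first $t\in(p,\frac12)$ with $\gamma_t=t^2z$, and let $i$ attain the minimum in $\gamma_t$. At this point the derivative of $\mu_t(\ff(\bar i))$ is at most that of $t^2z$.

Let $N\to\infty$ and $k:=\lfloor tN\rfloor$, and consider $\G:=\{G\in\binom{[N]}k:G\cap[n]\in\ff\}$. We use the notation of Lemma~\ref{lempair} with $N$ in place of $n$. After division by $\binom{N-1}k$, the numbers $\gamma(\G)$, $D$ and $D+B+2C-A$ tend to $\gamma_t$, $t^2$ and $t^3(4-3t)$, respectively. We know that $\gamma_t>t^2$. Moreover,
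$$z-t(4-3t)=0.1838+0.069x-0.0485x^2-0.005x^3>0.$$
So Lemma~\ref{lempair} applies to $\G$ for large $N$. Since $(D-A+C)/\binom{N-2}{k-1}\to t^2(3-2t)$, for every $j\ne i$ one of $\mu_t(\ff(j\bar i))$ and $\mu_t(\ff(i\bar j))$ is at most $t^2(3-2t)$. By the choice of $i$, the first of these two numbers does not exceed the second. By \eqref{eqinf}, the influence of $j$ on $\ff(\bar i)$ is therefore at most
$$\frac{t^2(3-2t-z)}{s}=t\cdot\frac{1+x}{3-x}\Big(\frac{5-x}2-z\Big)\le t\epsilon,$$
where we used $P>0$. Now $(*)$ for $\ff(\bar i)$ with $m=5$ gives a contradiction, and the claim follows.\\

\textbf{Large families. } Assume that $\nu(p)>1.5221p^2$, so that $\nu>t^2y$ at $t=p$. If $\nu=t^2y$ at some $t\in(p,\frac12]$, then $I_j\le(\nu-\gamma_t)/t\le t(y-z)$ for all $j$. By $(*)$ with $m=7$, there can be no first such point. Hence $\nu(1/2)>2.0001/4$, which is impossible for an intersecting family.\\

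\textbf{Small families. } Assume that $\nu(p)\le1.5221p^2$, and put $\alpha:=\sqrt{w(p)}$. We have $p^2/\nu(p)=q/\alpha^2-(q-p)$ and $\nu(p)\ge\gamma_p>p^2$. It follows that $1/\sqrt2<\alpha\le\alpha_1:=0.8054$. By \eqref{eqinf}, $pI_i(p)\le\nu(p)-p^2$, and so Lemma~\ref{lemtwo} applies with
$$\eta:=1-p^2/\nu(p)=q(2-\alpha^{-2})>0.$$
We parametrize $[p,\frac12]$ by $\zeta\in[0,1]$, where $\sqrt R=0.5794+0.4206\zeta$. We compare $w$ with the function
$$v:=\big(\alpha+(1-\alpha)\psi\big)^2,\qquad\text{where}\quad\psi:=1.0924\zeta-0.2024\zeta^2+0.11\zeta^3.$$
The polynomial $\psi$ increases from $0$ to $1$, so $v(p)=w(p)$ and $v(1/2)=1$. Since $\rho=0.5794/\sqrt R$, substituting $v$ for $w$ turns \eqref{eqtwo} into $\eta(T+U)\ge KG$, where
\begin{align*}
T&:=(1+R)\frac{\sqrt R}{0.8412}\,\frac{dv}{d\zeta},& U&:=Rv+2v(1-v),\\
K&:=1-(1-R)v,& G&:=1-\frac{0.5794}{0.4206}\cdot\frac{1-\alpha}\alpha\cdot\frac\psi\zeta.
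\end{align*}
We will show that in fact
\begin{equation}\label{eqbarrier}
\eta(T+U)<KG\qquad\text{for all }\zeta\in[0,1].
\end{equation}

This finishes the proof. Indeed, by \eqref{eqtwo} and \eqref{eqbarrier}, we have $w'>v'$ at every $t\in(p,\frac12]$ with $w=v$. Since $w(1/2)\le v(1/2)$, it follows that $w<v$ on $(p,\frac12)$. On this interval the last fraction in \eqref{eqtwo} is then at least $G$. Letting $t\to p$ in \eqref{eqtwo} and using \eqref{eqbarrier} at $\zeta=0$, we get $w'(p)>v'(p)$. As $w(p)=v(p)$, this contradicts $w<v$.

To verify \eqref{eqbarrier}, let $v_1,T_1,U_1,K_1$ be the polynomials in $\zeta$ that correspond to $\alpha=\alpha_1$. Put $G_1:=1-0.3329\,\psi/\zeta\ge0.636$ and
$$Q:=K_1G_1-0.3432(T_1+U_1).$$
The polynomial $Q$ has degree $12$. Its coefficients of $\zeta^0,\ldots,\zeta^8$, rounded down, are
$$.02285,\ -.08971,\ .10709,\ -.02040,\ -.01906,\ .00106,\ -.00118,\ .00011,\ -.00007,$$
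and the absolute values of the other four sum to less than $0.00002$. Using \eqref{eqabel} and $\zeta^3\ge1.2\zeta^2-0.36\zeta$, we get on $[0,1]$
\begin{align*}
Q&\ge0.02285-0.08971\zeta+0.10709\zeta^2-0.0204\zeta^3-0.0192\zeta^4\\
&=(1-\zeta)\big(0.02285-0.06686\zeta+0.04023\zeta^2+0.01983\zeta^3\big)+0.00063\zeta^4\\
&\ge(1-\zeta)\big(0.02285-0.074\zeta+0.064\zeta^2\big)+0.00063\zeta^4>0.
\end{align*}
The same expansion shows that $T_1\le0.95$ and $U_1\ge0.67$. Indeed, $T_1$ has positive coefficients with sum $0.9416\ldots$, while $U_1=0.6735\ldots+0.2274\ldots\zeta+\cdots$ and the negative coefficients of $U_1$ sum to more than $-0.03$.

Now let $\delta:=\alpha_1-\alpha\in[0,0.1]$ and $u:=1-\psi$. Since $v\le v_1$, we have
$$K\ge K_1\qquad\text{and}\qquad T\le\frac{1-\alpha}{1-\alpha_1}\,T_1\le(1+5.14\delta)T_1.$$
Next, $v_1-v\le2\delta u$ and $0<4v_1-2=4(1-0.1946u)^2-2\le2-1.4u$. By the concavity of $2v(1-v)$,
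$$U-U_1\le(4v_1-2)(v_1-v)\le2\delta u(2-1.4u)\le1.43\delta.$$
As $1.14\cdot0.95+1.43<4\cdot0.67$, we conclude that $T+U\le(1+4\delta)(T_1+U_1)$. Finally, $\psi/\zeta\le1.0924$, $\alpha\ge1/\sqrt2$ and the concavity of $2-\alpha^{-2}$ give
$$G\ge G_1-2.42\cdot1.0924\,\delta\ge(1-4.2\delta)G_1,\qquad\eta\le0.3432-2.86\delta\le0.3432(1-8.3\delta).$$
Since $(1-8.3\delta)(1+4\delta)\le1-4.2\delta$, the inequality $Q>0$ implies \eqref{eqbarrier}. This proves Theorem~\ref{thm2}, modulo Lemma~\ref{lemtwo}.

\begin{proof}[Proof of Lemma~\ref{lemtwo}]
Put $r:=p/q$, $\mu:=\nu(p)$ and $\nu:=\nu(t)$. We apply \eqref{eqcouple} twice. The coupling with $X\subset Y$ has correlation $\rho$, and for it $\mathrm E[f(X)f(Y)]=\mu$, because $\ff$ is increasing. The coupling with $X\cap Y=\emptyset$ has correlation $-\rho R$, and for it $\mathrm E[f(X)f(Y)]=0$. Put $\omega_j(R):=1-(-R)^{j-2}$. Combining these two identities, and the corresponding ones for a single bias, we get
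\begin{equation}\label{eqthree}
\sum_j\rho^j\omega_j(R)c_j=\mu,\qquad\sum_j\omega_j(r)W_j(p)=\mu,\qquad\sum_j\omega_j(R)W_j(t)=\nu.
\end{equation}
Here $\omega_0(R)=-(s-t)/t^2$, $\omega_1(R)=1/t$, $\omega_2(R)=0$, and $\omega_j(R)\ge0$ for $j\ge3$. For $j=m+2\ge3$ we have
$$\rho^{2m}\,\frac{\omega_j(R)}{\omega_j(r)}=\frac{R^{-m}-(-1)^m}{r^{-m}-(-1)^m}\le\frac{R^{-m}+1}{r^{-m}+1}\le\frac{R^{-1}+1}{r^{-1}+1}=\frac pt,$$
since $1\le R^{-1}<r^{-1}$. Thus $\rho^j\omega_j(R)\le\rho^2\sqrt{p/t}\,\sqrt{\omega_j(r)\omega_j(R)}$ for all $j\ge3$.

Put $\beta_t:=1+(s-t)\nu/t^2$ and $\beta_p:=1+(q-p)\mu/p^2$. We apply the Cauchy--Schwarz inequality to the terms with $j\ge3$ in the first identity of \eqref{eqthree}, and use the other two identities. This gives
\begin{align*}
\mu\beta_t-\frac{\rho c_1}t&\le\rho^2\sqrt{\frac pt}\,\sqrt{\Big(\mu\beta_p-\frac{W_1(p)}p\Big)\Big(\nu\beta_t-\frac{W_1(t)}t\Big)}\\
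&\le\rho^2\sqrt{\frac pt}\,\Big(\sqrt{\mu\beta_p\,\nu\beta_t}-\frac{c_1}{\sqrt{pt}}\Big).
\end{align*}
In the second line we used $\sqrt{(a-a')(b-b')}\le\sqrt{ab}-\sqrt{a'b'}$, valid for $0\le a'\le a$ and $0\le b'\le b$, together with $c_1\le\sqrt{W_1(p)W_1(t)}$. Since $w=s\nu/(t^2\beta_t)$, the inequality can be rewritten as
$$\frac{\rho(1-\rho)}t\,c_1\ge\mu\beta_t\Big(1-\rho\sqrt{w/w(p)}\Big).$$
On the other hand, $\rho c_1=ps\sum_iI_i(p)I_i(t)\le s\eta\mu\nu'$ by \eqref{eqinf}. Therefore
$$\eta\nu'\ge\frac{t\beta_t}s\cdot\frac{1-\rho\sqrt{w/w(p)}}{1-\rho}.$$
It remains to change variables. With $\Delta:=s-(s-t)w$ we have $\beta_t=s/\Delta$, $\nu=t^2w/\Delta$ and $\nu'=t\big(\dot w+w(2-t-2sw)\big)/\Delta^2$. Substituting and multiplying by $\Delta^2/(ts)$, we obtain \eqref{eqtwo}.
\end{proof}

\section{What happens when $n$ is close to $(2+\sqrt3)k$?}

Huang's family \cite{HH} consists of the $k$-sets that contain one of the ten triples of the $2$-$(6,3,2)$ design on $[6]$. Each element of $[6]$ is avoided by $D+2B+2C-A$ of its sets, and each pair of elements of $[6]$ by $2B+C$ of them. So it cannot have larger diversity than $\aaa_2$ when $A\ge2B+2C$, that is, when
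\begin{equation}\label{eqthreshold}
(n-k-2)(n-k-3)\ge2(k-2)(n-5).
\end{equation}
The boundary of this range is $n=(2+\sqrt3)k+O(1)$. The statement that one would like to have is the following.
\vskip+0.1cm

\textbf{Conjecture. } {\it If $n>2k\ge6$ and \eqref{eqthreshold} holds, then $\gamma(\ff)\le\binom{n-3}{k-2}$ for every intersecting family $\ff\subset\binom{[n]}k$.}
\vskip+0.1cm

We were not able to prove it, and Theorem~\ref{thm1} falls short of it in two ways. For large $k$, the constants between $2+\sqrt3$ and $3.98$ remain open. Also, our $k_0$ is very large, so Theorem~\ref{thmz} is not superseded, and the conjecture of Frankl and Wang is not settled here for $4k<n<\min\{6k,6000\}$.

The conjecture does hold for all families in which some pair of elements is avoided by at most $2B+C$ sets. Indeed, if $\gamma(\ff)>D$ and \eqref{eqthreshold} holds, then Lemma~\ref{lempair} gives $|\ff(\bar i\bar j)|>A-C\ge2B+C$ for all $i\ne j$. Thus the combinatorial part of the argument is tight exactly at Huang's threshold. The loss is in the analytic part: Huang's family has positive Fourier weight on levels $4$ and $5$, which Lemma~\ref{lemgrow} discards. To reach the threshold along these lines, it seems necessary to bound this weight from below.

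\end{document}
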